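\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsfonts, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Amax}{\mathbf{A}_{\mathrm{max}}}
\newcommand{\Bmax}{\mathbf{B}^+_{\mathrm{max}}}
\newcommand{\Bcrys}{\mathbf{B}^+_{\mathrm{crys}}}
\newcommand{\Bst}{\mathbf{B}^+_{\mathrm{st}}}
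\newcommand{\BdR}{\mathbf{B}^+_{\mathrm{dR}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}

\title{Semi-stable periods of finite slope families\\ via Ax's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liu's theorem on the analytic continuation of semi-stable and crystalline periods in finite slope families. We show that, in any family of $p$-adic representations, the periods killed by a polynomial in Frobenius with unit constant term are represented by a coherent sheaf. The theorem follows by passing to a Grassmannian of this sheaf. Apart from the basic properties of the period rings, the only arithmetic input is Ax's inequality for the Galois action on $\Cp$.
\end{abstract}

\tableofcontents

\section*{Introduction and notations}

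Kisin \cite{Ki03} proved that the crystalline period attached to the $U_p$-eigenvalue of a classical eigenform persists along the eigencurve, and Bella\"iche and Chenevier \cite{BCh09} extended his method to weakly refined families. The program of Skinner and Urban on Selmer groups \cite{SU06} calls for such a statement for several periods at once. The Galois representations of Harris, Lan, Taylor and Thorne \cite{HLTT} lead to families in which these periods are only semi-stable. Liu \cite{Liu15} proved a theorem which covers both situations. The purpose of this paper is to give an elementary proof of his theorem.

Let us recall the statement. Let $K/\Q$ be a finite extension, with maximal unramified subfield $K_0$ of degree $f$ over $\Q$. Let $F\subset\overline{\mathbb{Q}}_p$ be a finite extension of $\Q$ containing all conjugates of $K$. By a \emph{family of representations} over a rigid analytic space $X$ over $F$ we mean a vector bundle $V_X$ on $X$ with a continuous $\OO_X$-linear action of $G_K$. The cyclotomic character $\chi$ has Hodge-Tate weight $1$.

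\begin{defn}[{\cite{Liu15}}]\label{def:fs}
A family $V_X$ of rank $d$ over a reduced space $X$ is a \emph{finite slope family} if it comes with
\begin{enumerate}
\item[(1)] integers $b,c\geq1$;
\item[(2)] a monic polynomial $Q\in\OO(X)[T]$ with $Q(0)\in\OO(X)^\times$;
\item[(3)] a set $Z\subset X$ of points at which $V_z$ is semi-stable with Hodge-Tate weights $\leq0$, such that for each integer $B$, those $z\in Z$ at which $d-c$ of the weights are less than $B$ are Zariski dense in $X$;
\item[(4)] for each $z\in Z$, a $(\varphi,N)$-stable direct summand $\F_z$ of the $K_0\otimes_{\Q}k(z)$-module $D^+_{\st}(V_z)$, free of rank $c$ and with Hodge-Tate weights in $[-b,0]$, on which the characteristic polynomial of $\varphi^f$ is $Q(z)$.
\end{enumerate}
\end{defn}

\begin{defn}
For $*\in\{\crys,\st\}$, we write $D_*^+(V_X)$ for the presheaf whose value on an affinoid open $\Sp(S)\subset X$ is $D_*^+(V_S)=(V_S\hot_{\Q}\mathbf{B}^+_*)^{G_K}$.
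\end{defn}

\begin{theorem}[Liu {\cite[Theorem 0.3]{Liu15}}]\label{thm:main}
Given a finite slope family $V_X$, one can find a surjective proper morphism $X'\to X$ and a locally free coherent $K_0\otimes_{\Q}\OO_{X'}$-submodule
\[
\F\subset D^+_{\st}(V_{X'})^{Q(\varphi^f)=0}\subset (K\otimes_{K_0}D^+_{\st}(V_{X'}))^{Q(\varphi^f)=0}
\]
of rank $c$, whose specialization at each $x\in X'$ is a free $K_0\otimes_{\Q}k(x)$-submodule of rank $c$ of $D^+_{\st}(V_x)$. Moreover, at each $x\in X$, the module $D^+_{\st}(V_x)^{Q(x)(\varphi^f)=0}$ contains a free $K_0\otimes_{\Q}k(x)$-module of rank $c$.

If $V_z$ is crystalline for all $z\in Z$, the same holds with $D^+_{\crys}$ in place of $D^+_{\st}$.
\end{theorem}

We deduce this from the following result, which makes no assumption on the fibers of the family.

\begin{theorem}\label{thm:rep}
Let $V_X$ be a family of representations over any rigid analytic space $X$ over $F$. Let $Q\in\OO(X)[T]$ have unit constant term, and let $*\in\{\crys,\st\}$. There is a coherent $K_0\otimes_{\Q}\OO_X$-module $\PP$ such that, for every morphism $\pi:Y\to X$, we have a $K_0\otimes_{\Q}\OO_Y$-linear isomorphism
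\[
D^+_*(V_Y)^{Q(\varphi^f)=0}\cong\mathcal{H}om_{\OO_Y}(\pi^*\PP,\OO_Y),
\]
functorial in $Y$.
\end{theorem}

Liu's proof of Theorem \ref{thm:main}, the only one we know of in the literature, starts from the family of $(\varphi,\Gamma)$-modules attached to $V_X$. It cuts out a sub-family by means of the finiteness theorem of Kedlaya, Pottharst and Xiao \cite{KPX}, proves that this sub-family is de Rham, and then applies the $p$-adic local monodromy theorem on Shilov boundaries, as Berger and Colmez do in \cite{BC08}. The finiteness theorem has since been reproved by Kedlaya and Liu \cite[Remark 3.8]{KL16} and by Mikami \cite{Mi25}. The results closest to Theorem \ref{thm:rep} are the base change theorems of Bellovin \cite{Bel15} and Shah \cite{Sh13} for Hodge-Tate and de Rham periods, and Bellovin's observation \cite[\S1.1]{Bel15} that \cite{KPX} gives flat base change for Frobenius eigenspaces in $D_{\crys}$. These results rest on Sen theory or on $(\varphi,\Gamma)$-modules in families.

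Our proof uses no $(\varphi,\Gamma)$-modules, Sen theory, Galois cohomology or monodromy theorem. It is based on an identity of operators on the period ring itself, in which no representation appears. On the elements of $\Bst$ of bounded degree in the logarithm, and for any open subgroup $H\subset G_K$, we show that
\[
\varphi=(\text{small})+(\text{bounded independently of }H)\circ\delta_H+(\text{finite rank}),
\]
where $\delta_H(x)$ is the function $g\mapsto gx-x$ on $H$. This follows from Ax's inequality (\S1) and the fact that $\varphi$ is small on the deep steps of a filtration (\S2). If $H$ acts almost trivially on $V_S$, then the middle term is also small on the periods of $V_S$. A geometric series then recovers every finite slope period from finitely many coordinates, which gives Theorem \ref{thm:rep} (\S3). Finally, $X'$ is a Grassmannian of quotients of $\PP$ (\S4).

Several of these ideas have earlier sources. That finite slope periods are controlled by a finite part of the de Rham filtration is central to Kisin's work \cite[\S3]{Ki03}. Shrinking the Galois group against a constant which does not depend on the group is the basic device of the Tate-Sen method \cite{Sen88, BC08}. Obtaining finiteness from operators which are small up to finite rank is classical Fredholm theory \cite{Se62}; it underlies the Cartan-Serre argument of \cite{KL16}.

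\section*{Notations}

Banach spaces are over $\Q$, with $|p|=p^{-1}$, and $\hot$ means $\hot_{\Q}$. We quote two classical results.

\begin{enumerate}
\item[(A)] (Ax \cite[Proposition 1]{Ax70}.) For every finite extension $L$ of $\Q$ and every $x\in\Cp$,
\[
\inf_{y\in L}|x-y|\leq p^2\sup_{g\in G_L}|g(x)-x|.
\]
Ax proves this for algebraic $x$, with the constant $p^{p/(p-1)^2}\leq p^2$. It extends to $\Cp$ because both sides are continuous in $x$.

\item[(B)] (Serre \cite[\S1]{Se62}.) If the norm of a Banach space takes values in $p^{\mathbb{Z}}\cup\{0\}$, then the space has an orthonormal basis, and each closed subspace is the image of a projector of norm $\leq1$.
\end{enumerate}
Any norm can be rounded up to one with values in $p^{\mathbb{Z}}\cup\{0\}$. So in any Banach space, each closed subspace is the image of a projector of norm $\leq p$. If $(b_i)$ is an orthonormal basis of $B$, then the elements of $M\hot B$ are uniquely written as $\sum m_i\otimes b_i$ with $m_i\to0$ in $M$. In particular, $\hot$ preserves injections.

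For the period rings we refer to \cite{Fo94} and \cite[\S III.2]{Co98}. Let $\Ainf=W(\OO_{\Cp}^\flat)$, with its bijective Frobenius $\varphi$. The kernel of the surjection $\theta:\Ainf\to\OO_{\Cp}$ is generated by $\xi=[p^\flat]-p$. The ring $\BdR$ is a discrete valuation ring with uniformizer $\xi$, and $\xi^k\BdR/\xi^{k+1}\BdR\cong\Cp(k)$.

Let $\Amax$ be the $p$-adic completion of $\Ainf[\xi/p]$. It contains Fontaine's element $t$, and it carries a Frobenius $\varphi$ and a commuting continuous action of $G_K$. The ring $\Bmax=\Amax[1/p]$ is a Banach space with unit ball $\Amax$ and norm values in $p^{\mathbb{Z}}\cup\{0\}$. It embeds $G_K$-equivariantly in $\BdR$ as an $\Ainf$-algebra.

Like \cite{Liu15}, we follow the conventions of \cite{Ber02}. Thus we form $D_{\crys}^+$ with $\Bmax$, and $D^+_{\st}$ with the polynomial ring $\Bst=\Bmax[u]$, where $u=\log[p^\flat]$ satisfies $\varphi(u)=pu$ and $g(u)-u\in\mathbb{Z}_pt$ for $g\in G_K$. For a Banach space $M$, one has $M\hot\Bst=\bigoplus_{i\geq0}(M\hot\Bmax)u^i$. Fontaine's rings $\Bcrys$ and $\Bcrys[u]$ give the same finite slope periods; see Remark \ref{rem:crys}.

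\section{Ax's inequality for Banach representations}

By a \emph{Banach representation} we mean a Banach space $B$ on which $G_K$ acts continuously by linear isometries. For an open subgroup $H\subset G_K$, let $\CC(H,B)$ be the space of continuous functions $H\to B$ with the supremum norm. Define
\[
\delta_H:B\to\CC(H,B),\qquad \delta_H(x)(g)=gx-x.
\]
This map has norm $\leq1$.

\begin{defn}
A Banach representation $B$ has the \emph{Ax property} if there is a constant $C$ such that, for every open subgroup $H\subset G_K$, there is a closed subspace $B_H\subset B$ of finite codimension with
\[
\|x\|\leq C\|\delta_Hx\|\qquad\text{for all }x\in B_H.
\]
\end{defn}

The point is that $C$ does not depend on $H$. The property is preserved by equivariant topological isomorphisms. It suffices to check it for small $H$, since shrinking $H$ does not increase $\|\delta_Hx\|$.

\begin{lemma}\label{lem:ax}
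\begin{enumerate}
\item[(1)] For each $j\in\mathbb{Z}$, the representation $\Cp(j)$ has the Ax property.
\item[(2)] Let $B'$ be a closed $G_K$-stable subspace of a Banach representation $B$. If $B'$ and $B''=B/B'$ have the Ax property, then so does $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View $\Cp(j)$ as $\Cp$, with $g$ acting by $x\mapsto\chi(g)^jg(x)$. Let $H=G_L$ be so small that $|\chi(g)^j-1|\leq p^{-4}$ for $g\in H$. Choose a $\Q$-linear projector $\Pi$ of $\Cp$ onto $L$ of norm $\leq p$. Its kernel is closed of finite codimension. For $x\in\ker\Pi$ and $y\in L$ we have $x=(1-\Pi)(x-y)$, so $|x|\leq p|x-y|$. By (A),
\[
|x|\leq p^3\sup_{g\in H}|g(x)-x|\leq\max\bigl(p^3\|\delta_Hx\|,\ p^{-1}|x|\bigr).
\]
Hence $|x|\leq p^3\|\delta_Hx\|$ on $\ker\Pi$.

(2) Let $C\geq1$ be a constant which works for $B'$ and $B''$. By (B), the projection $x\mapsto\bar x$ has a linear section $s:B''\to B$ of norm $\leq p$. Write $x=x'+s(\bar x)$ with $x'\in B'$. Given $H$, let $B_H$ be the set of $x$ with $x'\in B'_H$ and $\bar x\in B''_H$. This is a closed subspace of finite codimension. For $x\in B_H$ we have
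\[
\|s(\bar x)\|\leq pC\|\delta_H\bar x\|\leq pC\|\delta_Hx\|,
\]
and therefore
\[
\|x'\|\leq C\|\delta_Hx'\|\leq C\max\bigl(\|\delta_Hx\|,\|s(\bar x)\|\bigr)\leq pC^2\|\delta_Hx\|.
\]
So the constant $pC^2$ works for $B$.
\end{proof}

\section{Frobenius on the period rings}

For $k\geq0$, consider the $G_K$-stable ideal
\[
J_k=\{x\in\Bmax:\varphi(x)\in\xi^k\BdR\}.
\]
The next lemma is a variant of the usual description of the filtration on $\mathbf{A}_{\crys}$ \cite{Fo94}.

\begin{lemma}\label{lem:fil}
The ideal $J_k$ is closed, and there is an equivariant topological isomorphism $J_k/J_{k+1}\cong\Cp(k)$. The norm of $\varphi:J_k\to\Bmax$ tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $\omega=\varphi^{-1}(\xi)\in\Ainf$ and $\omega_n=\omega^n/p^{\lfloor n/p\rfloor}$. Since $\xi\equiv\omega^p\pmod p$, the ring $\Ainf[\xi/p]=\Ainf[\omega^p/p]$ is the $\Ainf$-span of the $\omega_n$. Let $A_k\subset\Amax$ be the set of sums $\sum_{n\geq k}a_n\omega_n$, where the $a_n\in\Ainf$ tend to $0$ $p$-adically. Then $A_0=\Amax$.

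We have $\varphi(\omega_n)=p^{m_n}(\xi/p)^n$, where $m_n=n-\lfloor n/p\rfloor$ is nondecreasing and tends to $\infty$. So $\varphi(\omega_k)$ divides $\varphi(\omega_n)$ in $\Amax$ for $n\geq k$, and
\begin{equation}\label{eq:small}
\varphi(A_k)\subset\varphi(\omega_k)\Amax\subset p^{m_k}\Amax\cap\xi^k\BdR.
\end{equation}
In particular $A_k\subset J_k$. Frobenius induces an equivariant map
\[
\psi_k:J_k\to\xi^k\BdR/\xi^{k+1}\BdR\cong\Cp(k)
\]
with kernel $J_{k+1}$. The vector $v_k=\psi_k(\omega_k)$ is nonzero, and since $A_{k+1}\subset J_{k+1}$,
\begin{equation}\label{eq:graded}
\psi_k\Bigl(\sum_{n\geq k}a_n\omega_n\Bigr)=\theta(\varphi(a_k))\,v_k.
\end{equation}
If this vanishes, then $a_k\in\omega\Ainf$. As $\omega\omega_k$ equals $\omega_{k+1}$ or $p\omega_{k+1}$, the sum then lies in $A_{k+1}$. Thus $A_k\cap J_{k+1}=A_{k+1}$, and by induction $A_k=\Amax\cap J_k$ is the unit ball of $J_k$.

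Now (\ref{eq:small}) shows that $\varphi$ has norm $\leq p^{-m_k}$ on $J_k$. By (\ref{eq:graded}), $\psi_k$ maps the unit ball of $J_k$ onto $\OO_{\Cp}v_k$, so it is continuous, open and surjective. Hence $J_{k+1}$ is closed in $J_k$, with quotient $\Cp(k)$.
\end{proof}

For $h\geq0$, let $B_h=\bigoplus_{i=0}^h\Bmax u^i$, with the maximum norm. Its unit ball $\bigoplus_{i=0}^h\Amax u^i$ is stable under $G_K$ and $\varphi$. So $B_h$ is a Banach representation on which $\|\varphi\|\leq1$.

\begin{prop}\label{prop:key}
Fix $h\geq0$ and $\epsilon>0$, and put $B=B_h$. There is a constant $C>0$ such that, for every open subgroup $H\subset G_K$, we can write
\[
\varphi=e+a\circ\delta_H+\kappa
\]
on $B$, where $e,\kappa:B\to B$ and $a:\CC(H,B)\to B$ are continuous linear maps, $\|e\|\leq\epsilon$, $\|a\|\leq C$, and $\kappa$ has finite rank.
\end{prop}

\begin{proof}
We may assume $\epsilon\in p^{\mathbb{Z}}$. By Lemma \ref{lem:fil}, we can choose $k$ so that $\varphi$ has norm $\leq\epsilon$ on the closed $G_K$-stable subspace $J=\bigoplus_{i=0}^hJ_ku^i$. Filter $B/J$ by the degree in $u$, and then filter each graded piece $\Bmax/J_k$ by the $J_j$. This exhibits $B/J$ as a successive extension of finitely many $\Cp(j)$. By Lemma \ref{lem:ax}, it has the Ax property, with a constant $C$ which we take in $p^{\mathbb{Z}}$.

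Let $\Pi$ be a projector of $B$ onto $J$ of norm $\leq1$. If $\bar x\in B/J$ is the class of $x\in B$, then $\|(1-\Pi)x\|\leq\|\bar x\|$. Applying $\varphi$ to $x=\Pi x+(1-\Pi)x$ gives $\|\varphi x\|\leq\max(\epsilon\|x\|,\|\bar x\|)$. Given $H$, let $U\subset B$ be the preimage of $(B/J)_H$. It is closed of finite codimension, and
\begin{equation}\label{eq:estimate}
\|\varphi x\|\leq\max\bigl(\epsilon\|x\|,\ C\|\delta_Hx\|\bigr)\qquad\text{for }x\in U.
\end{equation}

Give $B\oplus\CC(H,B)$ the norm $\|(x,y)\|=\max(\epsilon\|x\|,C\|y\|)$. By (\ref{eq:estimate}), the map $(x,\delta_Hx)\mapsto\varphi x$ has norm $\leq1$ on the closed subspace $\{(x,\delta_Hx):x\in U\}$. Composing it with a projector given by (B), we extend it to a map $B\oplus\CC(H,B)\to B$ of norm $\leq1$. Write this extension as $(x,y)\mapsto e(x)+a(y)$. Then $\|e\|\leq\epsilon$ and $\|a\|\leq C$. The operator $\kappa=\varphi-e-a\circ\delta_H$ vanishes on $U$, so it has finite rank.
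\end{proof}

\section{Families of finite slope periods}

Let $S$ be an affinoid algebra over $F$, with a fixed Banach algebra norm. We work in the category of Banach $S$-modules and continuous $S$-linear maps. Passing to an equivalent norm, we always assume $\|sm\|\leq\|s\|\|m\|$. A finitely generated $S$-module is canonically a Banach module, and every $S$-linear map from it to a Banach module is continuous \cite[\S3.7.3]{BGR}.

\begin{defn}
Let $V$ be a finite projective $S$-module with a continuous $S$-linear action of $G_K$, and let $Q\in S[T]$ with $Q(0)\in S^\times$. For a Banach $S$-module $M$, set
\[
\DD_{\st}(M)=\bigl((V\otimes_SM)\hot\Bst\bigr)^{G_K,\ Q(\varphi^f)=0}.
\]
Define $\DD_{\crys}(M)$ in the same way, with $\Bmax$ in place of $\Bst$.
\end{defn}

Define $q\in S[T]$ by $Q(T^f)=Q(0)(1-q(T)T)$. Then the equation $Q(\varphi^f)x=0$ is equivalent to
\begin{equation}\label{eq:fixed}
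x=q(\varphi)\varphi x.
\end{equation}

\begin{remark}\label{rem:crys}
One has $\varphi(\Amax)\subset\mathbf{A}_{\crys}\subset\Amax$. So $(V\otimes_SM)\hot\Bcrys[u]$ is a subspace of $(V\otimes_SM)\hot\Bmax[u]$ which contains the image of $\varphi$. It therefore contains every solution $x=\varphi(q(\varphi)x)$ of (\ref{eq:fixed}). The same holds without $u$. Hence replacing $\Bmax$ by $\Bcrys$ changes neither $\DD_{\st}(M)$ nor $\DD_{\crys}(M)$.
\end{remark}

\begin{prop}\label{prop:rep}
Let $\DD$ be $\DD_{\st}$ or $\DD_{\crys}$. There are a finitely generated $S$-module $\PP_S$ and $S$-linear isomorphisms $\DD(M)\cong\Hom_S(\PP_S,M)$, functorial in the Banach $S$-module $M$.
\end{prop}

\begin{proof}
We can make $V$ free by adding a projective complement with trivial action. The original functor is then a direct summand of the new one. By Yoneda's lemma, a direct summand of $\Hom_S(\PP_S,-)$ is represented by a direct summand of $\PP_S$. So we may assume that $V=S^d$, with action given by a continuous homomorphism $\rho:G_K\to\mathrm{GL}_d(S)$.

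We make the following choices in order. None of them depends on $M$.
\begin{enumerate}
\item[(1)] Choose $h\geq0$ such that the coefficients of $q$ have norm $\leq p^h$, and put $\epsilon=p^{-h-1}$.
\item[(2)] Put $B=B_h$ in the semi-stable case and $B=B_0$ in the crystalline case. Let $C$ be the constant of Proposition \ref{prop:key} for $B$ and $\epsilon$.
\item[(3)] Choose an open subgroup $H\subset G_K$ such that the entries of $\rho(g)-1$ have norm $\leq\epsilon/C$ for all $g\in H$.
\item[(4)] Write $\varphi=e+a\circ\delta_H+\kappa$ as in Proposition \ref{prop:key}. Factor $\kappa=\iota\circ\alpha$ with continuous linear maps $\alpha:B\to\Q^l$ and $\iota:\Q^l\to B$, and put $n=dl$.
\end{enumerate}

\emph{Step 1: bounding the degree in $u$.} Let $x=\sum x_iu^i\in\DD_{\st}(M)$, with $x_i\in M^d\hot\Bmax$. By (\ref{eq:fixed}) we have $x_i=p^iq(p^i\varphi)\varphi x_i$, so $\|x_i\|\leq p^{h-i}\|x_i\|$. Hence $x_i=0$ for $i>h$. In both cases, therefore, $\DD(M)$ is contained in the Banach module $W=M^d\hot B$.

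\emph{Step 2: recovering a period from $n$ coordinates.} We have $M^d\hot\CC(H,B)=\CC(H,W)$ isometrically. Indeed, this is clear for functions on a finite quotient of $H$, and such functions are dense on both sides. Tensor the maps in (4) with the identity of $M^d$, keeping their names. The identity $\varphi=e+a\circ\delta_H+\iota\circ\alpha$ and the bounds on $e$ and $a$ remain valid. We now have $\alpha:W\to M^n$ and $\iota:M^n\to W$, and $\delta_H(x)(g)=(1\otimes g)x-x$ involves only the action of $G_K$ on $B$.

Define $r:W\to\CC(H,W)$ by
\[
r(x)(g)=\bigl((\rho(g^{-1})-1)\otimes1\bigr)x.
\]
By (3), $\|r\|\leq\epsilon/C$. So the endomorphism $E=q(\varphi)\circ(e+a\circ r)$ of $W$ has norm $\leq p^h\epsilon<1$, and we may define
\[
\beta=\Bigl(\sum_{j\geq0}E^j\Bigr)\circ q(\varphi)\circ\iota:M^n\to W.
\]
The maps $\alpha$ and $\beta$ are $S$-linear and functorial in $M$.

Let $x\in\DD(M)$. Since $(\rho(g)\otimes g)x=x$ for all $g$, we have $\delta_Hx=r(x)$. Thus (\ref{eq:fixed}) becomes $x=Ex+q(\varphi)\iota\alpha x$. We conclude that
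\begin{equation}\label{eq:recover}
x=\beta\alpha x\qquad\text{for all }x\in\DD(M).
\end{equation}

\emph{Step 3: the equations on the coordinates.} By (\ref{eq:recover}), $\alpha$ and $\beta$ are mutually inverse bijections between $\DD(M)$ and the set of $y\in M^n$ such that
\[
\alpha\beta y-y=0,\qquad Q(\varphi^f)\beta y=0,\qquad(\rho(g)\otimes g-1)\beta y=0\quad\text{for all }g\in G_K.
\]
Expand these equations in coordinates, using an orthonormal basis of $B$. They say that $y$ is killed by a certain family of $S$-linear maps $\lambda:M^n\to M$, each functorial in $M$. Functoriality for the maps $S\to M$ shows that each $\lambda$ has the form $y\mapsto\sum_j\lambda_jy_j$, for a vector $(\lambda_1,\dots,\lambda_n)\in S^n$ independent of $M$. Let $\PP_S$ be the quotient of $S^n$ by the submodule generated by all these vectors. Then the set of solutions $y$ is $\Hom_S(\PP_S,M)$.
\end{proof}

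\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $\Sp(S)\subset X$ be an affinoid open, and apply Proposition \ref{prop:rep} to $V_S$. The subfield $K_0\subset\Bmax$ is fixed by $G_K$ and $\varphi^f$. So it acts on the functor $\DD$, and hence on $\PP_S$ by Yoneda's lemma.

Let $S\to R$ be a morphism of affinoid algebras, and let $M$ be a Banach $R$-module. Since $V_R\otimes_RM=V_S\otimes_SM$, the module $\DD(M)$ is the same whether it is formed over $R$ or over $S$. Therefore
\[
\Hom_R(\PP_R,M)=\DD(M)=\Hom_S(\PP_S,M)=\Hom_R(\PP_S\otimes_SR,M).
\]
Yoneda's lemma gives canonical isomorphisms $\PP_R\cong\PP_S\otimes_SR$, which are $K_0$-linear and compatible with composition. So the $\PP_S$ glue to a coherent $K_0\otimes_{\Q}\OO_X$-module $\PP$, and for any $\pi:Y\to X$ the sheaf attached in the same way to $V_Y$ is $\pi^*\PP$. On an affinoid open $\Sp(R)\subset Y$, taking $M=R$ gives $D_*^+(V_R)^{Q(\varphi^f)=0}=\Hom_R(\PP_R,R)$, as required.
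\end{proof}

\section{Proof of the main theorem}

Let $X$, $V_X$, $Q$ and $*$ be as in Theorem \ref{thm:rep}, and let $c\geq1$. Denote by $X_c$ the set of $x\in X$ for which $D_*^+(V_x)^{Q(x)(\varphi^f)=0}$ contains a free $K_0\otimes_{\Q}k(x)$-module of rank $c$.

\begin{prop}\label{prop:grass}
The set $X_c$ is Zariski closed in $X$. There are a proper morphism $\pi:X'\to X$ with image $X_c$ and a locally free coherent $K_0\otimes_{\Q}\OO_{X'}$-submodule $\F\subset D_*^+(V_{X'})^{Q(\varphi^f)=0}$ of rank $c$, such that the specialization map $\F\otimes k(x)\to D^+_*(V_x)$ is injective for every $x\in X'$.
\end{prop}

\begin{proof}
We have $K_0\otimes_{\Q}F=\prod_\sigma F$, where $\sigma$ runs over the embeddings $K_0\to F$. Accordingly, the sheaf of Theorem \ref{thm:rep} decomposes as $\PP=\bigoplus_\sigma\PP_\sigma$. Taking $Y=\Sp(k(x))$ in that theorem, we get
\[
D_*^+(V_x)^{Q(x)(\varphi^f)=0}=\bigoplus_\sigma\Hom_{k(x)}(\PP_\sigma\otimes k(x),k(x)).
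\]
So $x\in X_c$ if and only if $\dim_{k(x)}\PP_\sigma\otimes k(x)\geq c$ for all $\sigma$. Thus $X_c$ is the common zero locus of the Fitting ideals $\mathrm{Fitt}_{c-1}(\PP_\sigma)$, and it is Zariski closed.

Let $\Gr_c(\PP_\sigma)\to X$ be the Grassmannian classifying locally free quotients of rank $c$ of $\PP_\sigma$. We recall its construction. Over an affinoid open $\Sp(S)$, choose a surjection $\OO^n\to\PP_\sigma$. Take the closed subspace of $\Sp(S)\times\Gr_c(F^n)^{\mathrm{an}}$ on which the kernel of this surjection maps to zero in the universal quotient of $\OO^n$. These spaces glue by their universal property.

Let $\pi:X'\to X$ be the fiber product over $X$ of the $\Gr_c(\PP_\sigma)$. Over each $\Sp(S)$, it is a closed subspace of the product of $\Sp(S)$ with a projective variety, so $\pi$ is proper. The fiber at $x$ is the product of the Grassmannians $\Gr_c(\PP_\sigma\otimes k(x))$. It is nonempty exactly when $x\in X_c$.

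The sum $\E=\bigoplus_\sigma\E_\sigma$ of the universal quotients on $X'$ is a quotient of $\pi^*\PP$, locally free of rank $c$ over $K_0\otimes_{\Q}\OO_{X'}$. Put
\[
\F=\mathcal{H}om_{\OO_{X'}}(\E,\OO_{X'})\subset\mathcal{H}om_{\OO_{X'}}(\pi^*\PP,\OO_{X'})=D_*^+(V_{X'})^{Q(\varphi^f)=0}.
\]
It is also locally free of rank $c$ over $K_0\otimes_{\Q}\OO_{X'}$. By the functoriality in Theorem \ref{thm:rep}, the specialization map at $x\in X'$ is
\[
\F\otimes k(x)=\Hom_{k(x)}(\E\otimes k(x),k(x))\longrightarrow\Hom_{k(x)}(\pi^*\PP\otimes k(x),k(x))\subset D_*^+(V_x).
\]
The arrow is dual to a surjection, so it is injective.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

Let $V_X$ be a finite slope family, and take $*=\st$. For $z\in Z$, the module $\F_z\subset D^+_{\st}(V_z)$ is free of rank $c$, and $Q(z)(\varphi^f)$ kills it by the Cayley-Hamilton theorem. Thus $Z\subset X_c$. Since $Z$ is Zariski dense and $X_c$ is Zariski closed, we have $X_c=X$. This is the assertion about the points of $X$. It also shows that the proper morphism $X'\to X$ of Proposition \ref{prop:grass} is surjective, and the module $\F$ given there has the required properties.

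If $V_z$ is crystalline for all $z\in Z$, then $N$ vanishes on $\F_z$, so $\F_z\subset D^+_{\crys}(V_z)$. The same argument then applies with $*=\crys$. \qed

\begin{remark}
The proof uses neither the reducedness of $X$ nor any of the conditions on Hodge-Tate weights in Definition \ref{def:fs}. It only needs $Q(0)$ to be a unit and $X_c$ to be Zariski dense. If a module over $K\otimes_{\Q}\OO_{X'}$ is wanted, one takes $K\otimes_{K_0}\F$, which is locally free of rank $c$ and again specializes injectively.
\end{remark}

\end{document}
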